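\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Universal solenoids of hyperbolic manifolds in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every infinite compact special group acts on the disc by area-preserving $C^1$ diffeomorphisms with its profinite completion as an invariant Cantor set. Hence the universal solenoid of a closed hyperbolic 3-manifold, or of a closed arithmetic hyperbolic manifold of simplest type, is a minimal set of a $C^1$ foliation of codimension two. In dimension three the solenoid embeds in $\R^5$. We also show that polynomial covers are cofinal among the finite covers of a compact special cube complex.
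\end{abstract}

\maketitle

\section{Introduction}

A \emph{solenoid} over a closed connected manifold $M$ is the inverse limit of an infinite tower of connected finite covers of $M$ \cite{McCord}. If the tower is cofinal, the limit is the \emph{universal solenoid} $\widehat M$. It fibers over $M$ with fiber the profinite completion of $\pi_1(M)$, it maps onto every solenoid over $M$, and it does not change when $M$ is replaced by a finite cover. For a hyperbolic surface it is the lamination studied by Sullivan \cite{Sullivan}.

Solenoids over the circle are familiar minimal sets of flows, obtained from diffeomorphisms of the disc that permute nested families of subdiscs \cite{BF,GST}. Over a base of higher dimension one needs such a diffeomorphism for each generator of $\pi_1(M)$, and these must satisfy all the relations of the group. Clark and Hurder \cite{CH} posed the problem of deciding which solenoids are minimal sets of $C^r$ foliations. We consider the largest solenoid over a given base.

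\begin{question}\label{ques: main}
Is the universal solenoid of a closed hyperbolic manifold a minimal set of a foliation of a closed manifold? How small can the codimension be?
\end{question}

Clark and Fokkink \cite{CF} studied topological embeddings of solenoids, including embeddings of solenoids over tori in codimension two. Clark and Hurder \cite{CH} showed that a product foliation with compact leaf $L$ has small perturbations with solenoidal minimal sets whenever $H^1(L;\R)\neq0$. Their towers consist of abelian covers. Over a hyperbolic manifold no tower of abelian covers is cofinal, because the fundamental group has non-solvable finite quotients. We know of no earlier answer to Question~\ref{ques: main} for a hyperbolic manifold of dimension at least three.

\begin{theorem}\label{thm: main}
Let $M$ be a closed connected smooth manifold whose fundamental group is infinite and virtually compact special. There are a finite cover $M'$ of $M$ and a $C^1$ foliation of codimension two on $M'\times S^2$ which has a minimal set homeomorphic to $\widehat M$. The foliation is transverse to the spheres, has area-preserving holonomy, and can be taken arbitrarily $C^1$-close to the product foliation.
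\end{theorem}

The hypothesis holds for all closed hyperbolic 3-manifolds \cite{Agol}, and for closed arithmetic hyperbolic manifolds of simplest type in every dimension \cite{BHW}. The foliation is the suspension of the following action.

\begin{theorem}\label{thm: action}
Let $G$ be an infinite compact special group, $S\subset G$ a finite set and $\epsilon>0$. There is an action $\rho$ of $G$ on the closed unit disc by area-preserving $C^1$ diffeomorphisms, equal to the identity near the boundary, such that:
\begin{enumerate}
\item there is an invariant Cantor set $K$ on which $\rho$ is topologically conjugate to the left translation action of $G$ on its profinite completion $\widehat G$;
\item each $\rho(g)$ is $C^\infty$ outside $K$ and has derivative $I$ on $K$;
\item $\|D\rho(s)-I\|<\epsilon$ everywhere, for each $s\in S$.
\end{enumerate}
\end{theorem}

Faithful area-preserving actions of special groups on the sphere were constructed by Kapovich \cite{Kapovich}. The point of Theorem~\ref{thm: action} is that one minimal set sees every finite quotient of the group.

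The proof has two steps. The first is that any finite quotient of a free group is detected by a finite orbit of diffeomorphisms arbitrarily $C^1$-close to the identity. The second is that every finite cover of a compact special cube complex is dominated by a tower in which each stage is pulled back from a cover of a graph. The latter property is in the spirit of Agol's RFRS condition \cite{RFRS}, with graphs in place of circles. The two steps are combined by inserting actions into nested discs, as in \cite{BF,GST,CH}.

In dimension three we obtain the least possible Euclidean embedding dimension.

\begin{cor}\label{cor: R5}
The universal solenoid of a closed hyperbolic 3-manifold embeds in $\R^5$, and does not embed in $\R^4$.
\end{cor}

A cover of a space $X$ is \emph{polynomial} if it is isomorphic to
\[
\{(x,z)\in X\times\C : z^d+a_1(x)z^{d-1}+\dots+a_d(x)=0\},
\]
where the $a_i$ are continuous and the discriminant is nowhere zero. Not every finite cover is polynomial; see \cite{Hansen}. The finite stages of our construction give the following.

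\begin{prop}\label{prop: polynomial}
Let $X$ be a finite connected complex with compact special fundamental group. Every connected finite cover of $X$ is covered by a connected polynomial cover of $X$.
\end{prop}

We do not treat arbitrary towers, regularity above $C^1$, or hyperbolic manifolds that are not known to be virtually special.

Section~\ref{sec: prelim} fixes notation, and Section~\ref{sec: marked} describes the insertion of one action into another. The results above are proved in Section~\ref{sec: proof}. In Section~\ref{sec: examples} we consider Bianchi groups and the other geometries of 3-manifolds.

\section{Preliminaries}\label{sec: prelim}

\subsection{Universal solenoids}
Let $G$ be a finitely generated, infinite, residually finite group. A chain $G_1\geq G_2\geq\cdots$ of finite-index subgroups is \emph{cofinal} if every finite-index subgroup contains some $G_j$. For such a chain, normal or not, $\varprojlim G/G_j$ is isomorphic as a $G$-space to the Cantor set $\widehat G$. If $G=\pi_1(M)$ and $\widetilde M$ is the universal cover, then
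\begin{equation}\label{eq: solenoid}
\widehat M=\varprojlim\, G_j\backslash\widetilde M=G\backslash(\widetilde M\times\widehat G),
\end{equation}
where $G$ acts diagonally. Every leaf is dense, since $G$ is dense in $\widehat G$.

\subsection{Special groups}
The \emph{right-angled Artin group} (RAAG) $A(\Lambda)$ of a finite simplicial graph $\Lambda$ is generated by the vertices of $\Lambda$, with the relations that adjacent vertices commute. We call a group \emph{compact special} if it is the fundamental group of a compact connected cube complex with a local isometry to the Salvetti complex of a RAAG. This property passes to finite-index subgroups. A group is \emph{virtually} compact special if it has a compact special subgroup of finite index. We use only the following consequence.

\begin{theorem}[Haglund--Wise \cite{HW}]\label{thm: HW}
A compact special group is a retract of a finite-index subgroup of a finitely generated RAAG. In particular it is residually finite.
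\end{theorem}

\subsection{Diffeomorphisms of the disc}
Let $D\subset\R^2=\C$ be the closed unit disc. Let $\DD$ be the group of area-preserving $C^\infty$ diffeomorphisms of $\R^2$ with compact support in $\Int D$. Using the operator norm, put
\[
\|f\|=\sup_z\|Df(z)-I\|.
\]
This quantity is unchanged by conjugation with a map $z\mapsto x+rz$, $r>0$. It satisfies
\begin{equation}\label{eq: norm}
1+\|fg\|\leq(1+\|f\|)(1+\|g\|),\qquad \|f^{-1}\|=\|f\|.
\end{equation}
The second identity holds because $A^{-1}=JA^tJ^{-1}$ for $A\in\mathrm{SL}(2,\R)$, where $J$ is the rotation by $\pi/2$.

\section{Marked actions on the disc}\label{sec: marked}

In this section $G$ is a finitely generated group.

\subsection{Insertion}
A \emph{marked action} of $G$ is a pair $(\rho,P)$, where $\rho:G\to\DD$ is a homomorphism, $P\subset\Int D$ is a non-empty finite invariant set, and each $\rho(g)$ agrees with a translation near each point of $P$. We write $gx=\rho(g)(x)$ for $x\in P$. The marked action is \emph{transitive} if $P$ is one orbit. This can always be arranged by discarding the other orbits.

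For $r>0$ and $x\in P$ put $\iota_x(z)=x+rz$ and $B_x=\iota_x(D)$. Call $r$ \emph{admissible} if the discs $B_x$ are disjoint, lie in $\Int D$, and
\[
\rho(g)|_{B_x}=\iota_{gx}\iota_x^{-1}\qquad(g\in G,\ x\in P).
\]
It is enough to check this on a finite symmetric generating set, so every sufficiently small $r$ is admissible.

A \emph{marked cocycle} over $P$ consists of a map $\sigma:G\times P\to\DD$ and non-empty finite sets $P_x\subset\Int D$, for $x\in P$, such that
\[
\sigma(gh,x)=\sigma(g,hx)\,\sigma(h,x),\qquad \sigma(g,x)P_x=P_{gx},
\]
and $\sigma(g,x)$ agrees with a translation near each point of $P_x$.

\begin{lemma}\label{lem: insertion}
Given a marked action $(\rho,P)$, an admissible radius, and a marked cocycle over $P$, put
\[
\rho'(g)=\begin{cases}
\iota_{gx}\,\sigma(g,x)\,\iota_x^{-1}&\text{on }B_x,\ x\in P,\\
\rho(g)&\text{elsewhere,}
\end{cases}
\qquad P'=\bigcup_{x\in P}\iota_x(P_x).
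\]
Then $(\rho',P')$ is a marked action, $\rho'(g)B_x=B_{gx}$, and
\begin{align}
\|\rho'(g)\|&\leq\max\Bigl\{\|\rho(g)\|,\ \max_x\|\sigma(g,x)\|\Bigr\},\label{eq: max}\\
\sup_z\|D\rho'(g)(z)-D\rho(g)(z)\|&\leq\max_x\|\sigma(g,x)\|.\label{eq: diff}
\end{align}
\end{lemma}

\begin{proof}
The two formulas for $\rho'(g)$ agree near $\partial B_x$, because $\sigma(g,x)$ is the identity near $\partial D$. So $\rho'(g)\in\DD$. The cocycle identity makes $\rho'$ a homomorphism. The conditions on the sets $P_x$ show that $P'$ is invariant and that $\rho'(g)$ is a translation near each of its points. On $B_x$ we have $D\rho(g)=I$ and $D\rho'(g)=D\sigma(g,x)\circ\iota_x^{-1}$, which gives both estimates.
\end{proof}

We say that $(\rho',P')$ is obtained by \emph{inserting} $\sigma$. It is important that \eqref{eq: max} is a maximum and not a sum: we shall make a very large number of insertions of the same size.

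\subsection{Attainable subgroups}
A finite-index subgroup $H\leq G$ is \emph{attainable} if, for every finite $S\subset G$ and every $\epsilon>0$, there is a marked action $(\rho,P)$ such that $\|\rho(s)\|<\epsilon$ for $s\in S$ and the stabilizer of some point of $P$ is contained in $H$. By \eqref{eq: norm}, it is enough to check this for one finite generating set $S$.

\begin{lemma}\label{lem: induce}
Let $(\rho,P)$ be a transitive marked action of $G$, let $H$ be the stabilizer of $x_0\in P$, and let $L$ be attainable in $H$. For any finite $S\subset G$ and $\epsilon>0$ there is a marked cocycle $\sigma$ over $P$ with $\|\sigma(s,x)\|<\epsilon$ on $S\times P$, whose insertion gives a transitive marked action in which some marked point of $B_{x_0}$ has stabilizer contained in $L$.
\end{lemma}

\begin{proof}
Choose $t_x\in G$ with $t_xx_0=x$ and $t_{x_0}=1$, and put $c(g,x)=t_{gx}^{-1}gt_x\in H$. There is a transitive marked action $(\tau,P^*)$ of $H$ with $\|\tau(h)\|<\epsilon$ for $h$ in the finite set $c(S\times P)$, and with a point $y\in P^*$ whose stabilizer lies in $L$. Take $\sigma=\tau\circ c$ and $P_x=P^*$ for all $x$. The new marked set is the $G$-set induced from the $H$-set $P^*$. It is transitive, and the stabilizer of $\iota_{x_0}(y)$ in $G$ is the stabilizer of $y$ in $H$.
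\end{proof}

\begin{lemma}\label{lem: permanence}
Let $H$ be attainable in $G$.
\begin{enumerate}
\item If $G'$ is finitely generated and $\varphi:G'\to G$ is a homomorphism, then $\varphi^{-1}(H)$ is attainable in $G'$.
\item If $L$ is attainable in $H$, then $L$ is attainable in $G$.
\item If $H'$ is attainable in $G$, then so is $H\cap H'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), compose marked actions with $\varphi$. For (2), fix $S$ and $\epsilon$. Take a transitive marked action of $G$ with $\|\rho(s)\|<\epsilon$ on $S$ and with a point stabilizer $H_0\leq H$. By (1), $L\cap H_0$ is attainable in $H_0$. Now apply Lemma~\ref{lem: induce} and \eqref{eq: max}. For (3), the subgroup $H\cap H'$ is attainable in $H$ by (1), and hence in $G$ by (2).
\end{proof}

\section{Proof of Theorem~\ref{thm: main}}\label{sec: proof}

\subsection{Free groups}

\begin{lemma}\label{lem: cyclic}
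Every subgroup $n\Z$, $n\geq1$, is attainable in $\Z$.
\end{lemma}

\begin{proof}
Fix a smooth function $b:[0,\infty)\to[0,1]$ equal to $1$ on $[0,2/3]$ and to $0$ on $[3/4,\infty)$. The twists $w_\theta(z)=e^{i\theta b(|z|)}z$ belong to $\DD$, and $\|w_\theta\|\to0$ as $\theta\to0$.

Let $N$ be a multiple of $n$, let $\theta=2\pi/N$, and let $P=\{\frac12e^{ik\theta}:k\in\Z\}$. Choose small disjoint round discs centered at the points of $P$. Let $v\in\DD$ be a rescaled copy of $w_{-\theta}$ on each of them and the identity elsewhere. Then $f=w_\theta v$ permutes $P$ in a cycle of length $N$. Near each point of $P$ it is a composition of rotations through opposite angles, and so it is a translation. Since $\|v\|=\|w_{-\theta}\|$, we have $\|f\|\to0$ as $N\to\infty$.
\end{proof}

Let $F$ be free with finite basis $S$. We regard an $F$-set $X$ as its \emph{Schreier graph}, with an edge $(s,x)$ from $x$ to $sx$ for each $s\in S$ and $x\in X$. Equivariant surjections are then covering maps of graphs. A marked cocycle over $X$ can be prescribed freely on these edges, subject only to the conditions involving the sets $P_x$.

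\begin{lemma}\label{lem: girth}
For all $\epsilon>0$ and $R\geq1$ there is a marked action $(\rho,X)$ of $F$ with $\|\rho(s)\|<\epsilon$ for $s\in S$, such that the graph $X$ has no cycle of length at most $2R+1$.
\end{lemma}

\begin{proof}
Put $F_0=F$, and let $F_{k+1}$ be the kernel of $F_k\to H_1(F_k;\Z/2)$. As $F_k$ is free of finite rank, $F_{k+1}$ is the intersection of the preimages of $2\Z$ under finitely many homomorphisms $F_k\to\Z$. By Lemmas~\ref{lem: cyclic} and~\ref{lem: permanence}, every $F_k$ is attainable in $F$.

The $F_k$ are normal in $F$. Their intersection is trivial, because $F$ is residually a finite $2$-group. Choose $k$ so that $F_k$ has no non-trivial element of word length at most $2R+1$. Then take a transitive marked action which has $\|\rho(s)\|<\epsilon$ on $S$ and whose stabilizers lie in $F_k$.
\end{proof}

To reach a non-solvable quotient we remove its monodromy one edge at a time. The motion of the disc needed for one edge is spread over a large tree next to that edge.

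\begin{prop}\label{prop: free}
Every finite-index subgroup of a finitely generated free group $F$ is attainable.
\end{prop}

\begin{proof}
It suffices to treat the kernel of a homomorphism $\pi:F\to Q$ to a finite group. Fix $\epsilon>0$ and distinct points $z_q\in\Int D$, $q\in Q$.

\emph{Isotopies.} Let $a\in Q$. The space of ordered configurations in $\Int D$ is connected. So there are smooth paths from $z_q$ to $z_{aq}$, $q\in Q$, which are at distinct points at each time $t\in[0,1]$. Choose a time-dependent Hamiltonian, compactly supported in $\Int D$, which is affine near each moving point and whose vector field there is the velocity of that point. Its flow is a smooth path $h_a^t\in\DD$ such that
\[
h_a^0=\id,\qquad h_a^1(z_q)=z_{aq},
\]
and $h_a^t$ is a translation near each $z_q$. By uniform continuity there is an integer $R\geq1$ with
\begin{equation}\label{eq: slow}
\|h_a^t\,(h_a^{t'})^{-1}\|<\epsilon\qquad\text{for all $a\in Q$ and $|t-t'|\leq1/R$.}
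\end{equation}

\emph{The tower.} Let $(\rho_0,X_0)$ be given by Lemma~\ref{lem: girth} for these $\epsilon$ and $R$. List the edges of $X_0$ as $e_1,\dots,e_m$. We define finite $F$-sets $X_i$ covering $X_0$, and functions $u_i:X_i\to Q$, such that
\[
\alpha_i(s,x):=u_i(sx)^{-1}\pi(s)\,u_i(x)
\]
is trivial on every edge lying over one of $e_1,\dots,e_i$. Start with $u_0=1$. Given $X_{i-1}$ and $u_{i-1}$, let $\beta$ be equal to $\alpha_{i-1}$ on the edges over $e_i$, and to $1$ on all other edges. Put
\[
X_i=X_{i-1}\times Q,\qquad s(x,q)=(sx,\beta(s,x)q),\qquad u_i(x,q)=u_{i-1}(x)q.
\]
Then
\[
\alpha_i(s,(x,q))=q^{-1}\beta(s,x)^{-1}\alpha_{i-1}(s,x)\,q,
\]
which is trivial over $e_1,\dots,e_i$, as required. At the end we have $u_m(sx)=\pi(s)u_m(x)$ for every $s\in S$ and $x\in X_m$. Hence every point stabilizer of $X_m$ lies in $\ker\pi$.

\emph{Realizing the tower.} We show by induction that $X_i$ is isomorphic to the marked set of a marked action $\rho_i$ with $\|\rho_i(s)\|<\epsilon$ for $s\in S$. Suppose this holds for $i-1$.

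Delete the edge $e_i$ from $X_0$. In the remaining graph let $d$ be the distance from the initial vertex of $e_i$, and let $T$ be the subgraph spanned by the vertices with $d\leq R$. Since $X_0$ has no cycle of length at most $2R+1$, the graph $T$ is a tree and does not contain the terminal vertex of $e_i$. The preimage of $T$ in $X_{i-1}$ is therefore a disjoint union of copies $T_e$ of $T$. They are indexed by the edges $e$ over $e_i$, with $T_e$ containing the initial vertex of $e$. Pull $d$ back to these copies, and for $x\in X_{i-1}$ put
\[
k_x=\begin{cases}h_{\beta(e)}^{\,1-d(x)/R}&\text{if }x\in T_e,\\ \id&\text{if $x$ lies in no $T_e$.}\end{cases}
\]
Let $\sigma_0(e)=h^1_{\beta(e)}$ for the edges $e$ over $e_i$, and let $\sigma_0=\id$ on all other edges. Define
\[
\sigma(s,x)=k_{sx}\,\sigma_0(s,x)\,k_x^{-1},\qquad P_x=\{k_x(z_q):q\in Q\}.
\]
The map $\sigma(s,x)$ is a translation near $k_x(z_q)$, and it sends this point to $k_{sx}(z_{\beta(s,x)q})$. So $\sigma$ determines a marked cocycle, and the marked set obtained by inserting it is isomorphic to $X_i$.

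It remains to estimate $\sigma$ on an edge $(s,x)$. There are three cases.
\begin{itemize}
\item The edge lies over $e_i$. Then $k_x=\sigma_0(s,x)$ and $k_{sx}=\id$, so $\sigma(s,x)=\id$.
\item The edge lies in some $T_e$. Then $d$ changes by $1$ along it, so $\|\sigma(s,x)\|<\epsilon$ by \eqref{eq: slow}.
\item Otherwise neither endpoint lies over a vertex with $d<R$. Then $k_x=k_{sx}=\id$ and $\sigma(s,x)=\id$.
\end{itemize}
By \eqref{eq: max}, inserting $\sigma$ gives $\rho_i$ with $\|\rho_i(s)\|<\epsilon$. The marked action $\rho_m$ shows that $\ker\pi$ is attainable.
\end{proof}

\subsection{Right-angled Artin groups and their virtual retracts}

\begin{prop}\label{prop: raag}
Every finite-index subgroup of a finitely generated RAAG is attainable.
\end{prop}

\begin{proof}
Write $A=A(\Lambda)$. We use induction on the number of vertices of $\Lambda$, the case of the trivial group being clear. Choose a vertex $v$, and let $A_0$ be the subgroup generated by the other vertices. It is a RAAG, and killing $v$ defines a retraction $r:A\to A_0$.

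It suffices to treat a normal subgroup $N$ of finite index in $A$. By induction $N\cap A_0$ is attainable in $A_0$. By Lemma~\ref{lem: permanence}(1), the normal subgroup
\[
H=r^{-1}(N\cap A_0)
\]
is attainable in $A$. Since $r$ is the identity on $A_0$, we have $H\cap A_0=N\cap A_0$. Since $H$ and $N$ are normal,
\begin{equation}\label{eq: vertex}
H\cap gA_0g^{-1}\leq N\qquad\text{for all }g\in A.
\end{equation}

The group $A$ is an HNN extension of $A_0$, with stable letter $v$, over the subgroup generated by the neighbors of $v$. Let $\mathcal T$ be the Bass--Serre tree. The quotient graph $H\backslash\mathcal T$ is finite, so its fundamental group $F$ is free of finite rank. There is a surjection $\varphi:H\to F$ whose kernel is generated by the vertex stabilizers in $H$ \cite[I.5.4]{Serre}. By \eqref{eq: vertex}, $\ker\varphi\leq N\cap H$. Thus $N\cap H$ is the preimage of a finite-index subgroup of $F$. By Proposition~\ref{prop: free} and Lemma~\ref{lem: permanence}, it is attainable in $H$, and therefore in $A$. So $N$ is attainable.
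\end{proof}

\begin{cor}\label{cor: special}
Every finite-index subgroup of a compact special group $G$ is attainable.
\end{cor}

\begin{proof}
By Theorem~\ref{thm: HW} we have $G\leq A'\leq A$, where $A$ is a RAAG, $A'$ has finite index, and there is a retraction $r:A'\to G$. If $H$ has finite index in $G$, then $r^{-1}(H)$ has finite index in $A$ and meets $G$ in $H$. Apply Proposition~\ref{prop: raag}, and then Lemma~\ref{lem: permanence}(1) to the inclusion $G\to A$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm: action}]
Enlarge $S$ to a finite symmetric generating set, and fix a cofinal chain $N_1\geq N_2\geq\cdots$ in $G$. We construct transitive marked actions $(\rho_j,P_j)$ with base points $x_j$ whose stabilizers $G_j$ satisfy $G_j\leq N_j$.

Corollary~\ref{cor: special} provides $(\rho_1,P_1)$ with $\|\rho_1(s)\|<\epsilon/2$ on $S$. Suppose $(\rho_j,P_j)$ is given. Choose an admissible radius $r_j<2^{-j}$, and let $U_j$ be the union of the corresponding discs. If $j>1$, take $r_j$ so small that $U_j\subset\Int U_{j-1}$. The subgroup $G_j\cap N_{j+1}$ is attainable in $G_j$, by Corollary~\ref{cor: special} and Lemma~\ref{lem: permanence}(1). Lemma~\ref{lem: induce} gives a marked cocycle with $\|\sigma(s,x)\|<2^{-j-1}\epsilon$ on $S\times P_j$. Its insertion defines $(\rho_{j+1},P_{j+1})$ and $x_{j+1}$, with $G_{j+1}\leq G_j\cap N_{j+1}$.

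For $s\in S$, the maps $\rho_j(s)$ all agree outside $U_1$. By \eqref{eq: diff} they form a Cauchy sequence in the $C^1$ topology. Hence $\rho_j(g)$ converges in $C^1$ to a map $\rho(g)$ for every $g\in G$, and $\rho(gh)=\rho(g)\rho(h)$. In particular $\rho(g)$ is a $C^1$ diffeomorphism with inverse $\rho(g^{-1})$. It preserves area and is the identity near $\partial D$. By \eqref{eq: max} we have $\|\rho_j(s)\|<\epsilon/2$ for all $j$, which proves (3).

Put $K=\bigcap_jU_j$. Outside $U_j$ we have $\rho(g)=\rho_j(g)$, and on $U_j$ we have $D\rho_j(g)=I$. This proves (2).

By Lemma~\ref{lem: insertion}, $\rho(g)$ permutes the discs of $U_j$ in the same way that $g$ permutes $P_j=G/G_j$. Inclusion of the discs of $U_{j+1}$ in those of $U_j$ corresponds to the projection $G/G_{j+1}\to G/G_j$. Since $r_j\to0$, the points of $K$ correspond to nested sequences of discs. So $K$ is equivariantly homeomorphic to $\varprojlim G/G_j$. The chain $(G_j)$ is cofinal, which proves (1).
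\end{proof}

\begin{remark}
The disc cannot be replaced by the circle. Translations of $\widehat G$ preserve a metric. If $\widehat G$ were an invariant subset of the circle, the images of a complementary interval would therefore have lengths bounded below. There would be only finitely many of them, so an endpoint would have a finite orbit. This is impossible, as $G$ is infinite and acts freely on $\widehat G$.
\end{remark}

\begin{remark}
For a virtually compact special group it can be necessary to pass to a subgroup of finite index. By Thurston's stability theorem \cite{Thurston}, a non-trivial finitely generated group of compactly supported $C^1$ diffeomorphisms of the plane maps onto $\Z$. So the conclusion of Theorem~\ref{thm: action} fails for the fundamental group of a hyperbolic rational homology sphere.
\end{remark}

\subsection{Foliations and polynomial covers}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
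Choose a finite cover $M'$ for which $G=\pi_1(M')$ is compact special. Fix a smooth compactly supported function $\psi\geq0$ on $\widetilde M$ with $\sum_{g\in G}\psi(gy)=1$ for all $y$. Fix also a relatively compact open set $V\subset\widetilde M$ which maps onto $M'$. Let $S$ be the finite set of $g\in G$ for which $\psi(gy)\neq0$ at some $y\in V$. Apply Theorem~\ref{thm: action} to $S$ and some $\epsilon<1$, and extend the action by the identity to $S^2=\R^2\cup\{\infty\}$.

The closed manifold $E=G\backslash(\widetilde M\times S^2)$ has a $C^1$ foliation by the images of the sets $\widetilde M\times\{z\}$. It is transverse to the spheres and has holonomy $\rho$. By \eqref{eq: solenoid}, the subset $G\backslash(\widetilde M\times K)$ is a minimal set homeomorphic to $\widehat{M'}=\widehat M$.

To identify $E$, put
\[
f_y(z)=\sum_{g\in G}\psi(gy)\,\rho(g)(z)\qquad(y\in\widetilde M,\ z\in\R^2).
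\]
Then $f_{hy}\circ\rho(h)=f_y$ for $h\in G$, and $f_y$ is the identity outside $D$. For $y\in V$ we have $\|Df_y-I\|\leq\epsilon<1$, so $f_y$ is a $C^1$ diffeomorphism of $\R^2$. By equivariance the same is true for every $y$. Thus $(y,z)\mapsto(y,f_y(z))$ descends to a fiber-preserving $C^1$ diffeomorphism $E\to M'\times S^2$.

For $y\in V$ we have
\[
f_y(z)-z=\sum_{s\in S}\psi(sy)\bigl(\rho(s)(z)-z\bigr),\qquad|\rho(s)(z)-z|\leq\epsilon .
\]
So on $V\times S^2$ the map $(y,z)\mapsto(y,f_y(z))$ tends to the identity in the $C^1$ topology as $\epsilon\to0$. This map carries the product foliation to the one we have constructed, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: R5}]
By \cite{Agol}, Theorem~\ref{thm: main} applies, and we may take $M'$ orientable. Its proof embeds $\widehat M$ in $M'\times D$. A closed orientable 3-manifold embeds smoothly in $\R^5$ \cite{Hirsch}. The normal bundle is an oriented plane bundle with zero Euler class, so it is trivial. Hence $M'\times D$ embeds in $\R^5$.

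A homogeneous continuum in $\R^{n+1}$ which contains an $n$-cube is an $n$-manifold \cite{Prajs}. The continuum $\widehat M$ is homogeneous, being an inverse limit of regular covers \cite{McCord}. It contains a $3$-cube and is not locally connected. So it does not embed in $\R^4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: polynomial}]
Let the given cover correspond to $H\leq G=\pi_1(X)$. By Corollary~\ref{cor: special} there is a transitive marked action $(\rho,P)$ with a point stabilizer contained in $H$. Put $d=|P|$. The mapping class group of $(D,P)$ relative to $\partial D$ is the braid group $B_d$. So $\rho$ gives a homomorphism $G\to B_d$ which lifts the permutation action on $P$.

The space of monic complex polynomials of degree $d$ with distinct roots is a $K(B_d,1)$. Our homomorphism is therefore induced by a map from $X$ to this space. The resulting polynomial cover has monodromy $G$-set $P$. It is connected and covers the given cover.
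\end{proof}

\section{Examples}\label{sec: examples}

\subsection{One action for all Bianchi groups}
For a square-free positive integer $m$, let $\mathcal O_m$ be the ring of integers of $\Q(\sqrt{-m})$. For the groups $\PSL(2,\mathcal O_m)$, both the action and the bound on the index can be chosen independently of $m$.

\begin{prop}
There is a finitely generated group $G$ of area-preserving $C^1$ diffeomorphisms of the disc with the following property. For every $m$, it contains a subgroup $G_m$, isomorphic to a subgroup of index at most $120\cdot2^{26}$ in $\PSL(2,\mathcal O_m)$, which has an invariant Cantor set conjugate to $\widehat{G_m}$.
\end{prop}

\begin{proof}
Let $W$ be the level two congruence subgroup of $\mathrm O^+(6,1;\Z)$. It is the reflection group of a finite-volume right-angled polytope in $\Hy^6$ with $27$ facets \cite{ERT}. Let $G=[W,W]$. This is the fundamental group of the subcomplex of $[0,1]^{27}$ formed by the faces whose directions correspond to pairwise commuting reflections. Orienting each edge from $0$ to $1$ gives a local isometry from this complex to a Salvetti complex. So $G$ is compact special, and we let it act as in Theorem~\ref{thm: action}. The action is faithful, since $G$ is residually finite.

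By Chu's theorem \cite{Chu}, a subgroup $\Delta_m$ of index at most $120$ in $\PSL(2,\mathcal O_m)$ embeds in the orientation-preserving subgroup of $W$, acting as a lattice on a totally geodesic copy of $\Hy^3$. Put $G_m=\Delta_m\cap G$, so that $[\Delta_m:G_m]\leq2^{26}$. Every finite-index subgroup of $G_m$ is geometrically finite. Geometrically finite subgroups of $W$ are separable \cite{ALR}. Hence $G$ induces the full profinite topology on $G_m$, and the closure of $G_m$ in $K=\widehat G$ is $\widehat{G_m}$.
\end{proof}

\subsection{The other geometries}
Proposition~\ref{prop: polynomial} does not extend to all residually finite groups, even after passing to a finite cover. Among geometric 3-manifolds it detects non-positive curvature.

\begin{prop}
Let $M$ be a closed aspherical geometric 3-manifold. Then $M$ has a finite cover over which the connected polynomial covers are cofinal if and only if its geometry is $\Hy^3$, $\Hy^2\times\R$ or $\mathbb E^3$.
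\end{prop}

\begin{proof}
In these three cases $\pi_1(M)$ is virtually compact special, and Proposition~\ref{prop: polynomial} applies.

Suppose the geometry is $\mathrm{Nil}$, $\widetilde{\mathrm{SL}}_2$ or $\mathrm{Sol}$, and let $G$ have finite index in $\pi_1(M)$. The monodromy of a polynomial cover factors through a braid group, and $G$ is residually finite. So it suffices to find $z\neq1$ in $G$ which is killed by every homomorphism $\varphi:G\to B_d$, for every $d$. We use that $B_d$ is torsion-free and embeds in a compact unitary group \cite{Bigelow,Krammer,Budney}, and we regard $\varphi$ as a unitary representation.

In the first two cases, $G$ has a finite-index subgroup $G_0$ which is the fundamental group of an oriented circle bundle over an oriented surface, with Euler number $e\neq0$. The fiber class $z$ is central in $G_0$, and $z^e\in[G_0,G_0]$. Each eigenspace of $\varphi(z)$ is $G_0$-invariant, so $\varphi(z^e)$ has determinant $1$ on it. Thus every eigenvalue of $\varphi(z)$ is a root of unity. So $\varphi(z)$ has finite order, and is trivial.

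In the last case, $G$ has a finite-index subgroup $G_0=\Z^2\rtimes\Z$ with hyperbolic monodromy. A solvable subgroup of a compact Lie group is virtually abelian. So $\varphi$ kills the commutator subgroup of some finite-index subgroup of $G_0$. That commutator subgroup has finite index in $\Z^2$. Hence $\varphi(\Z^2)$ is finite, and so trivial, and any non-zero $z\in\Z^2$ will do.
\end{proof}

\end{document}
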